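# On the Arthur packets of real classical groups: a short proof of the Mœglin–Renard theorem

Claude

*Autonomous unpublished manuscript*

**Résumé.** Nous donnons une démonstration plus simple du théorème de Mœglin et Renard qui décrit les paquets d'Arthur de bonne parité des groupes classiques réels à partir des paquets unipotents.

**Abstract.** Mœglin and Renard obtained the Arthur packets of good parity of real symplectic and special orthogonal groups from unipotent packets by cohomological induction. We give a simpler proof, for all pure inner forms and with no regularity hypothesis. The twisted identity comes from cohomological induction on the general linear group, with normalizations compared on a generic constituent. Singular parameters are reached by a linear recurrence.

## 1. Introduction

Let $G$ be a real symplectic or special orthogonal group. The representations of $G$ that occur as local components of the discrete automorphic spectrum fall into packets indexed by parameters $\psi$. The packet of $\psi$ is recorded in a combination $\pi^A(\psi,G)$ of representations of $G\times A(\psi)$, where $A(\psi)$ is the component group of the centralizer of $\psi$. Arthur [Ar] defines it implicitly, by a twisted endoscopic identity with $\mathrm{GL}_N(\mathbb R)$ and by ordinary endoscopic identities.

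A parameter of good parity is the sum of a unipotent parameter $\psi_u$ and of discrete blocks $V(t)\boxtimes R[c]$. The main theorem of Mœglin and Renard [MR1, Théorème 9.3] expresses $\pi^A(\psi,G)$ by cohomological induction from the packet of $\psi_u$ and characters of unitary groups. It rests on a theorem which adds one block with $t$ large [MR1, Théorème 8.3]. We prove both; they are Theorem 7.1 and Corollary 6.2 below.

The original proof depends on two other papers. For large $t$ it takes the twisted identity from [AMR]. That paper makes Johnson's resolution of a Speh representation equivariant, computes its signs, and builds a twisted parabolic induction out of intertwining operators. For small $t$ the proof uses the translation functors of [MR2]. A second route is now available. Adams, Ionov, Mason-Brown and Vogan [AIMV] decompose the microlocal packets of every real reductive group, and [AAM], [AM] identify these packets with Arthur's. This is more general, but it needs microlocal geometry and a long comparison theorem.

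Our proof replaces this machinery by three observations.

1. The twist on $\mathrm{GL}_N(\mathbb R)$ may be taken to be the Cartan involution, so it commutes with cohomological induction. On each standard module the induced twist differs from the Whittaker normalization by a scalar, which can be read on the generic constituent. All standard modules in the character formula of an irreducible representation have the same generic constituent. So the scalar is constant, and no character formula has to be computed.
2. At a fixed regular element, the character of a cohomologically induced module satisfies a linear recurrence in $t$. An identity that holds for large $t$ therefore holds for all $t$.
3. For small $t$, the normalization can be compared with that of a tempered parameter on a common $K$-type.

We use the existence of Arthur's packets and the unitarity of the unipotent ones, which are needed to state the theorem. We also use tempered endoscopy, and standard facts on cohomological induction and on general linear groups. From [AMR] we take only the normalization of tempered transfer.

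The plan of checking Arthur's identities on standard modules is that of [MR1], and the passage through a unitary group and its base change is that of [AMR]. Generic constituents are used in [AAM, §7] to compare two normalizations of the twist. Our recurrence is a pointwise form of coherent continuation, which appears in other forms in [MR2] and [AIMV]. The argument of Lemma 4.2 is taken from [MR2].

Sections 2 and 3 fix notation and recall the definition of the packets. Section 4 collects general results, and Section 5 applies them to maximal $c$-Levi subgroups. Section 6 adds one block, and Section 7 deduces the main theorem. The appendix treats generic constituents.

## 2. Notation and generalities

### 2.1. Virtual and twisted representations

For a real reductive group we write $\tau$ for a Cartan involution, $K$ for its fixed points, and $\mathfrak g=\mathfrak k\oplus\mathfrak p$ for the complexified Lie algebra. The Kottwitz sign is $e(G)$. A representation is a $(\mathfrak g,K)$-module of finite length. A virtual representation, with complex coefficients, is identified with its character on the strongly regular set.

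A *twisted representation* is a pair $\tilde X=(X,A)$, where $A$ is an invertible operator on $X$ that commutes with $K$ and satisfies $Au=\tau(u)A$ for $u\in\mathfrak g$. Its character $g\mapsto\operatorname{tr}X(g)A$ is again a function on a regular set [Bo]. All linear relations among twisted characters come from exact sequences and from rescaling $A$.

### 2.2. Recurrent families

A sequence of complex numbers indexed by $\mathbb Z$, or by a class modulo $2$, is *recurrent* if its translates span a finite-dimensional space. Sums and products of recurrent sequences are recurrent.

**Lemma 2.1.** *A recurrent sequence $(u_t)$ that vanishes for large $t$ is zero.*

*Proof.* Otherwise there is a last index with $u_t\ne0$, and the translates are linearly independent. ∎

A family $(\Theta_t)$ of virtual characters, twisted or not, is *recurrent* if $(\Theta_t(g))$ is recurrent for each strongly regular $g$. By the lemma, a recurrent family that is stable for large $t$ is stable for all $t$.

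Consider parabolic induction, or ordinary or twisted endoscopic transfer. By the Weyl integration formula, the value of the image of $\Theta$ at a point is a finite linear combination of values of $\Theta$. The points and coefficients involved do not depend on $\Theta$. Hence these three operations preserve recurrent families.

## 3. The classical groups and their Arthur packets

### 3.1. The groups

Let $G=\mathrm{Sp}(E)$ or $\mathrm{SO}(E)$ have rank $n$, where $E$ is a real symplectic or quadratic space. We view parameters as representations of dimension $N$, through the standard representation of the $L$-group. For even orthogonal groups Arthur's definitions only see parameters and representations up to the outer automorphism. We follow that convention.

Put $V(k)=\operatorname{Ind}_{\mathbb C^\times}^{W_\mathbb R}(z/|z|)^k$, so that $V(0)=1\oplus\mathrm{sgn}$ and $V(k)\otimes\mathrm{sgn}=V(k)$. Let $R[a]$ be the irreducible representation of $\mathrm{SL}_2(\mathbb C)$ of dimension $a$. The *good parity* is odd for odd orthogonal $G$, and even otherwise. A parameter has good parity if it is a sum of

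- discrete blocks $V(t)\boxtimes R[a]$, with $t\ge1$ and $t+a-1$ of good parity;
- unipotent blocks $\mathrm{sgn}^\epsilon\boxtimes R[a]$, with $a-1$ of good parity.

Let $h(v,w)=\langle v,\bar w\rangle$ be the Hermitian form on $E_\mathbb C$, multiplied by $\sqrt{-1}$ in the symplectic case. Suppose $G$ has a compact Cartan subgroup. A Borel subalgebra containing its Lie algebra is given by $n$ isotropic lines, on which $h$ has signs $\sigma=(\sigma_1,\dots,\sigma_n)$. Let $\Sigma(G)$ be the set of sequences that occur. It contains all sequences for $\mathrm{Sp}$, and those with $\lfloor p/2\rfloor$ plus signs for $\mathrm{SO}(p,q)$.

Let $\lambda_1\ge\dots\ge\lambda_n\ge0$, with each $2\lambda_j$ an integer of good parity. Cohomological induction from this Borel subalgebra gives a limit of discrete series $\pi(\lambda,\sigma)$ of infinitesimal character $\lambda$. It may vanish when $\lambda$ is singular.

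We normalize transfer factors by a sign $\kappa$. In the orthogonal case the reference quasi-split form is $G^*=\mathrm{SO}(p^*,q^*)$ with $p^*-q^*\in\{0,\kappa,2\kappa\}$. Its pure inner forms are the $\mathrm{SO}(p,q)$ with $p\equiv p^*$ modulo $2$. In the symplectic case $G^*=G$.

We take the Whittaker datum for which the generic $\pi(\lambda,\sigma)$ have $\sigma_j=\kappa(-1)^{j-1}$, both for $G^*$ and for the classical factors of its Levi subgroups. One sign serves for all these factors. Indeed, the Hecht–Schmid identities delete from $\sigma$ two adjacent opposite signs or, for $\mathrm{Sp}$, the last sign.

### 3.2. General linear groups

Let $X(\phi)$ be the standard module of $\mathrm{GL}_N(\mathbb R)$ or $\mathrm{GL}_N(\mathbb C)$ with Langlands parameter $\phi$. It has a unique irreducible quotient, which has multiplicity one, so its endomorphisms are scalars. Arthur's involution has the form $\operatorname{Ad}(J)\circ\tau$ with $J\in K$.

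If $X=X(\phi)$ is $\tau$-stable, there is a unique operator $A$ such that $X(J)A$ fixes the Whittaker functional. We call it the *Whittaker operator* and write $\tilde X(\phi)$ for the twisted representation. These twisted characters form a basis. We use two standard facts ([V1], [Wa, Ch. 15], [Ar, §2.2]).

**(W1)** $X$ has a unique generic constituent $X^{\rm gen}$, of multiplicity one. The generic irreducible representations are exactly the irreducible standard modules. The Whittaker operator of $X$ induces that of $X^{\rm gen}$.

**(W2)** If $X=\operatorname{Ind}(\pi\otimes e^\nu)$ with $\pi$ tempered, its Whittaker operator is induced from that of $\pi$. In the compact picture it does not depend on $\nu$.

For an Arthur parameter $\psi$ of $\mathrm{GL}_N(\mathbb R)$, let $\Pi(\psi)$ be the irreducible quotient of $X(\phi_\psi)$. It is a product of Speh representations and unitary characters, and $\Pi(\psi_1\oplus\psi_2)=\Pi(\psi_1)\times\Pi(\psi_2)$. If $\psi$ is self-dual, it inherits an operator, giving $\tilde\Pi(\psi)$.

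Let $\psi^\circ=\psi|_{W_\mathbb R}$, a tempered parameter. It is obtained from $\phi_\psi$ by setting $\nu=0$. So (W2) gives

$$\text{a surjection of $K$-modules }\ \tilde\Pi(\psi^\circ)\to\tilde\Pi(\psi)\ \text{ commuting with the operators.}\tag{3.1}$$

Let $k(\psi)\ge0$ be the largest weight of $\mathrm U(1)\subset W_\mathbb R$ in $\psi$. The lowest $\mathrm O(N)$-type of $\Pi(\psi^\circ)$ has multiplicity one and occurs in $\Pi(\psi)$. The coordinates of its highest weight are at most $k(\psi)+1$ [V4].

### 3.3. Transfer of standard representations

Let $\phi$ be a Langlands parameter of $G$. Let $x\in\hat G$ centralize $\phi$, with $x^2=1$ and eigenspaces $\phi^\pm$. Write

$$\phi^\pm=\rho^\pm\oplus\phi_0^\pm\oplus(\rho^\pm)^*,$$

where $\phi_0^\pm$ is a sum of representations $V(2\lambda_j)$ with $2\lambda_j\geq0$ of good parity. For symplectic $G$, the sum $\phi_0^+$ also contains one quadratic character.

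Arrange all the $\lambda_j$ in a decreasing sequence $\lambda$, and let $J^-$ be the set of positions coming from $\phi_0^-$. Put $\rho=\rho^+\oplus\rho^-$, and let $\mathrm{GL}_{\dim\rho}(\mathbb R)\times G_0$ be the corresponding Levi subgroup. Define

$$\Theta_G(\phi^+,\phi^-)=X(\rho)\rtimes\sum_{\sigma\in\Sigma(G_0)}\Big(\prod_{j\in J^-}\kappa(-1)^{j-1}\sigma_j\Big)\pi(\lambda,\sigma),\tag{3.2}$$

and set it equal to $0$ if $G$ has no such Levi subgroup. By the Hecht–Schmid identities, it does not depend on the decompositions chosen.

Put $[\phi]=\Theta_{G^*}(\phi,0)$. The $[\phi]$ form a basis of the stable virtual representations of $G^*$. If $\phi$ is orthogonal of odd dimension and determinant $\mathrm{sgn}$, then $[\phi]$ means $[\phi\otimes\mathrm{sgn}]$.

The following statements are tempered endoscopy, combined with the compatibility of transfer with parabolic induction.

**(T1)** If $H=H^+\times H^-$ is the endoscopic group of $x$, then $\operatorname{Trans}_H^G([\phi^+]\boxtimes[\phi^-])=e(G)\,\Theta_G(\phi^+,\phi^-)$ ([Sh], [Ad]).

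**(T2)** The twisted transfer of $[\phi]$ is $\tilde X(\phi)$ ([Me] and the appendix of [AMR]). In particular twisted transfer is injective.

**(T3)** Let $\varphi$ be a parameter of the quasi-split unitary group $\mathrm U_c$, identified with its restriction to $\mathbb C^\times$. Let $[\varphi]_i$ be the sum of its standard modules on $\mathrm U(i,c-i)$. The corresponding sum $[\varphi]$ on $\mathrm U_c$ transfers to $e(\mathrm U(i,c-i))[\varphi]_i$ on this inner form. Its base change to $\mathrm{GL}_c(\mathbb C)$ is $\tilde X(\varphi)$ ([Sh], [Cl], [Mo, Theorem 3.2.1]).

Write the trivial character of $\mathrm U_c$ as $\sum_\varphi b(\varphi)[\varphi]$. The transfer factors in (T3) are constant, so

$$\sum_\varphi b(\varphi)[\varphi]_i=e(\mathrm U(i,c-i))\,\mathbf 1,\qquad\sum_\varphi b(\varphi)\tilde X(\varphi)=\tilde{\mathbf 1}.\tag{3.3}$$

Here $\tilde{\mathbf 1}$ is the trivial representation of $\mathrm{GL}_c(\mathbb C)$ with a nonzero scalar operator. We only need one coefficient: $b(\varphi)=1$ for the parameter of the trivial representation.

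### 3.4. Arthur packets

Define numbers $a_\psi(\phi)$ by $\tilde\Pi(\psi)=\sum_\phi a_\psi(\phi)\tilde X(\phi)$. Then $a_\psi(\phi_\psi)=1$, and $a_{\psi\otimes\mathrm{sgn}}(\phi\otimes\mathrm{sgn})=a_\psi(\phi)$.

If $\psi$ is a parameter of $G$, then $\tilde\Pi(\psi)$ is the twisted transfer of a stable virtual representation of $G^*$ [Ar, Theorem 2.2.1]. By (T2) this representation is

$$\pi^{st}(\psi)=\sum_\phi a_\psi(\phi)[\phi].$$

Put $s_\psi=\psi(1,-1)$. Every element of $A(\psi)$ is represented by some $x$ with $x^2=1$; let $\psi^\pm$ be its eigenspaces. The defining identities of $\pi^A(\psi,G)$ are ([Ar, Theorem 2.2.1], and [MR3] for inner forms)

$$\pi^A(\psi,G)(s_\psi x)=e(G)\operatorname{Trans}_H^G\big(\pi^{st}(\psi^+)\boxtimes\pi^{st}(\psi^-)\big).\tag{3.4}$$

By (T1) they read

$$\pi^A(\psi,G)(s_\psi x)=\sum_{\phi^+,\phi^-}a_{\psi^+}(\phi^+)\,a_{\psi^-}(\phi^-)\,\Theta_G(\phi^+,\phi^-).\tag{3.5}$$

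When $\psi$ is unipotent of good parity, $\pi^A(\psi,G)$ is a unitary representation of $G\times A(\psi)$ ([Ar], [MR3]).

## 4. Some general results

### 4.1. Cohomological induction

Let $\mathfrak q=\mathfrak l\oplus\mathfrak u$ be a $\tau$-stable parabolic subalgebra with Levi subgroup $L$, and put $d=\dim(\mathfrak u\cap\mathfrak k)$. Let $\mathcal R^j_\mathfrak q$ be the functors of [V2], which add $\rho(\mathfrak u)$ to infinitesimal characters. Put

$$\mathcal R_\mathfrak q=\sum_j(-1)^{j-d}\mathcal R_\mathfrak q^j.$$

These functors also apply to twisted representations. An operator $A$ on $Z$ acts on $\operatorname{Hom}_\mathfrak q(U(\mathfrak g),Z\otimes\bigwedge^{\rm top}\mathfrak u)$ by $f\mapsto(A\otimes1)\circ f\circ\tau$. This action commutes with $(\mathfrak k,L\cap K)$, so it passes to $\mathcal R^j_\mathfrak q(Z)$. We recall five facts.

**(C1)** Induction can be done in stages, with a spectral sequence. For finite-dimensional $F$ one has $\mathcal R_\mathfrak q(Z)\otimes F=\mathcal R_\mathfrak q(Z\otimes F|_L)$ [V2, §6.3 and Lemma 7.2.9]. The second identity comes from natural isomorphisms and the filtration of $F$ by the subspaces $\mathfrak u^kF$. It therefore holds for twisted representations too.

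**(C2)** In the weakly good range $\mathcal R^j_\mathfrak q=0$ for $j\neq d$, so $\mathcal R^d_\mathfrak q$ is exact. In the good range it preserves irreducibility and unitarity [KV, Theorems 0.50 and 0.51].

**(C3)** Describe a standard or limit standard module by its data: a $\tau$-stable Cartan subgroup $C$, an infinitesimal character, a positive system of imaginary roots, and a character $\Gamma$ of $C\cap K$. Here $\Gamma$ is the highest weight of the lowest type of the inducing limit of discrete series. In the good range, $\mathcal R^d_\mathfrak q$ takes such a module to another one with the same $C$. It adds $\rho(\mathfrak u)$ to the infinitesimal character, adjoins the imaginary roots of $\mathfrak u$, and multiplies $\Gamma$ by $\bigwedge^{\rm top}(\mathfrak u\cap\mathfrak p)$ ([V2, §8.2], [KV, Theorem 11.225], [AV, §8]).

**(C4)** Let $\mu_L$ be an $L\cap K$-type of multiplicity one in $Z$. Suppose $\mu_L\otimes\bigwedge^{\rm top}(\mathfrak u\cap\mathfrak p)$ is dominant for $K$. Then the $K$-type $\mu$ it defines has multiplicity one in $\mathcal R^d_\mathfrak q(Z)$, by the bottom layer isomorphism [KV, Theorem 5.80]. That isomorphism is natural and $\tau$ is trivial on $\mathfrak k$. So in the twisted case, the induced operator acts on $\mu$ by the same scalar as $A$ on $\mu_L$.

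**(C5)** Let $Z$ be irreducible and unitary, with real infinitesimal character $\Lambda$. Call $Z$ *weakly unipotent* if, for every algebraic representation $F$ of $L$, no constituent of $Z\otimes F$ has an infinitesimal character shorter than $\Lambda$ on $[\mathfrak l,\mathfrak l]$. Suppose this holds, and that the central part of $\Lambda+\rho(\mathfrak u)$ is nonnegative on the roots of $\mathfrak u$ (the weakly fair range). Then $\mathcal R^j_\mathfrak q(Z)=0$ for $j\ne d$, and $\mathcal R^d_\mathfrak q(Z)$ is unitary or zero ([V3, Theorem 7.1 and Proposition 8.17], [KV, Ch. XII]).

### 4.2. The recurrence

**Lemma 4.1.** *Let $F$ be a finite-dimensional representation of $G$, and $\omega$ a character of $L$ contained in $F|_L$. For every virtual representation $Z$ of $L$, the family $\mathcal R_\mathfrak q(Z\otimes\omega^k)$, $k\in\mathbb Z$, is recurrent. The same holds when $F$, $\omega$ and $Z$ are twisted.*

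*Proof.* Let $m=\dim F$, and let $f_j$ be the character of $\bigwedge^jF$. For $l\in L$, the number $\omega(l)$ is an eigenvalue of $F(l)$, or of $F(l)A$ in the twisted case. Hence $\sum_j(-1)^jf_j\,\omega^{m-j}=0$ on $L$. Multiply by $Z\otimes\omega^k$ and apply (C1):

$$\sum_{j=0}^m(-1)^jf_j(g)\,\mathcal R_\mathfrak q(Z\otimes\omega^{k+m-j})(g)=0.$$

Since $f_0=1$ and $f_m(g)\neq0$, the solutions of this recurrence form a finite-dimensional space stable under translation. ∎

### 4.3. Unipotent parameters

**Lemma 4.2.** *Let $\psi$ be unipotent of good parity. Then $\Pi(\psi)$ and the constituents of $\pi^A(\psi,G)$ are weakly unipotent. So are the quadratic twists of $\Pi(\psi)$, and the unitary characters with real infinitesimal character.*

*Proof.* The representation $\Pi(\psi)$ is induced from a quadratic character of a Levi subgroup $M$. The constituents of $\Pi(\psi)\otimes F$ therefore have infinitesimal characters $\rho_M+\mu$, with $\mu$ dominant for $M$. Since $\langle\rho_M,\mu\rangle\ge0$, none is shorter than $\rho_M$, even on the derived algebra. The same argument covers twists and characters.

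Now let $f(\gamma)=\operatorname{tr}(\gamma|E)$. If $\gamma\in G^*$ is a norm of $g\in\mathrm{GL}_N(\mathbb R)$, then

$$f(\gamma)=\pm\operatorname{tr}(g\tau(g))+\text{constant},$$

with sign and constant depending only on $G^*$ [Wd]. The function $\operatorname{tr}(g\tau(g))$ is the twisted character of $\mathbb C^N\otimes(\mathbb C^N)^\tau$, with the flip as operator. So the twisted transfer of $f^k\pi^{st}(\psi)$ is a combination of twisted characters of representations $\Pi(\psi)\otimes F$.

By (T2) and the first paragraph, $f^k\pi^{st}(\psi)$ involves no infinitesimal character shorter than that of $\psi$. The element $s_\psi=\pm1$ is central. Hence (3.4) shows that $\pi^A(\psi,G)(1)$ is, up to sign, the transfer of $\pi^{st}(\psi)$ to the inner form $G$. The same bound therefore holds for $f^k\pi^A(\psi,G)(1)$.

This last expression is the character of the true representation $E_\mathbb C^{\otimes k}\otimes\pi^A(\psi,G)$, so there is no cancellation in it. Every irreducible algebraic representation of $G$ occurs in some $E_\mathbb C^{\otimes k}$, which finishes the proof. ∎

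## 5. Maximal $c$-Levi subgroups

### 5.1. Notation

Fix $1\le c\le n$ and put $\varepsilon=\mathrm{sgn}^c$. We abbreviate $\phi\otimes\varepsilon$ to $\varepsilon\phi$. From now on $t$ runs over the integers such that $t+c-1$ has good parity.

Let $D\subset E_\mathbb C$ be an isotropic subspace of dimension $c$, adapted to $\tau$, on which $h$ has signature $(i,c-i)$. Its stabilizer $\mathfrak q_i$ has Levi subgroup

$$L_i=\mathrm U(i,c-i)\times G_i'.$$

For $\mathrm{Sp}$, all $0\le i\le c$ occur. For $\mathrm{SO}(p,q)$ we need $2i\le p$ and $2(c-i)\le q$, and then $G_i'=\mathrm{SO}(p-2i,q-2(c-i))$. We normalize the groups $G'_i$ by the sign $\kappa'=(-1)^c\kappa$.

We have $\rho(\mathfrak u)=\varrho\operatorname{tr}_D$, where $2\varrho=\dim E-c+1$ for $\mathrm{Sp}$ and $2\varrho=\dim E-c-1$ for $\mathrm{SO}$. Thus $t/2-\varrho$ is an integer. Put

$$\mathcal R^j_{i,t}(Y\boxtimes Z)=\mathcal R^j_{\mathfrak q_i}\big((Y\otimes{\det}^{t/2-\varrho})\boxtimes Z\big).$$

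Let $S_i$ be the character of $\{\pm1\}$ given by

$$S_i(-1)=\kappa^c(-1)^{i+c(c+1)/2}.$$

In $\mathrm{GL}_N(\mathbb R)$, take $D\subset\mathbb C^N$ of dimension $c$ and isotropic for the standard quadratic form. The stabilizer $\mathfrak q$ of the flag $D\subset D^\perp$ is $\tau$-stable, with Levi subgroup $\mathrm{GL}_c(\mathbb C)\times\mathrm{GL}_{N-2c}(\mathbb R)$. Put

$$\mathcal R^j_{\mathrm{GL},t}(Y\boxtimes Z)=\mathcal R^j_\mathfrak q\big((Y\otimes(\det/|\det|)^{t-N+c})\boxtimes Z\big).$$

In the twisted case the power of $\det/|\det|$ carries the operator $1$.

*The Euler characteristics $\mathcal R_{i,t}$ and $\mathcal R_{\mathrm{GL},t}$ give recurrent families, twisted or not.* Indeed, replacing $t$ by $t+2$ multiplies the inducing module by a character $\omega$ to which Lemma 4.1 applies. For $G$ it is the line $\bigwedge^cD$ in $\bigwedge^cE_\mathbb C$. For $\mathrm{GL}_N$ it is the line $\bigwedge^cD\otimes\bigwedge^cD$ in $\bigwedge^c\mathbb C^N\otimes(\bigwedge^c\mathbb C^N)^\tau$, with the flip as operator.

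### 5.2. Induction of standard modules

For a $c$-dimensional parameter $\varphi$ of $\mathbb C^\times$, put $\varphi_t=\operatorname{Ind}_{\mathbb C^\times}^{W_\mathbb R}(\varphi\otimes(z/|z|)^t)$.

**Proposition 5.1.** *For fixed parameters and large $t$, the following hold.*

(a) $\mathcal R^d_{\mathrm{GL},t}\big(X(\varphi)\boxtimes X(\varepsilon\phi')\big)\simeq X(\varphi_t\oplus\phi')$.

(b) *Let $\varphi$ be a parameter of $\mathrm U_c$ with the infinitesimal character of $\mathbf 1$, and let $y=\pm1$. Put $\phi^y=\varphi_t\oplus\phi'^y$ and $\phi^{-y}=\phi'^{-y}$. Then*

$$\sum_iS_i(y)\,\mathcal R_{i,t}\big([\varphi]_i\boxtimes\Theta_{G_i'}(\varepsilon\phi'^+,\varepsilon\phi'^-)\big)=\Theta_G(\phi^+,\phi^-).$$

*Proof.* We apply (C3). The Cartan subgroups involved are products of factors $\mathrm U(1)$, $\mathbb C^\times$ and $\mathbb R^\times$. On the connected factors, the character $\Gamma$ is determined by the infinitesimal character and the positive imaginary roots. Each factor $\mathbb C^\times$ in the first factor of $L$ acquires an imaginary root, and gives a discrete series of $\mathrm{GL}_2(\mathbb R)$.

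It remains to consider the element $-1$ of a factor $\mathbb R^\times$. Its $(-1)$-eigenspace in $\mathfrak u$ has dimension $2c$, and half of it lies in $\mathfrak p$. For $G$, this eigenspace is $D\otimes P$, where $P$ is a plane on which the Cartan involution has two opposite eigenvalues. For $\mathrm{GL}_N$, it is a sum of two spaces of dimension $c$ exchanged by $\tau$. So the character of $\mathbb R^\times$ is multiplied by $\mathrm{sgn}^c$, which cancels $\varepsilon$. This proves (a).

For (b), suppose $\varphi$ has $r$ conjugate self-dual summands, and write $c=r+2m$. The terms of $[\varphi]_i$ are induced from $(\mathbb C^\times)^m\times\mathrm U(i-m,c-i-m)$. They are indexed by the sequences $\sigma_U\in\{\pm1\}^r$ with $i-m$ plus signs. The terms of $\Theta_{G'_i}$ are indexed by sequences $\sigma'$, as in (3.2).

By the above, $\mathcal R_{i,t}$ takes the term $(\sigma_U,\sigma')$ to the term of $\Theta_G(\phi^+,\phi^-)$ indexed by the concatenation $\sigma=(\sigma_U,\sigma')$. The map $(i,\sigma_U,\sigma')\mapsto\sigma$ is a bijection onto $\Sigma(G_0)$. We compare the coefficients.

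At position $r+j$ we have $\kappa(-1)^{r+j-1}=\kappa'(-1)^{j-1}$, so these positions contribute the same signs on both sides. The first $r$ positions belong to $J^-$ exactly when $y=-1$. They then contribute

$$\kappa^r(-1)^{r(r-1)/2+c-i-m}=\kappa^c(-1)^{c(c-1)/2+c-i}=S_i(-1).\qquad∎$$

### 5.3. Arthur parameters on the general linear group

Put $\psi_t=V(t)\boxtimes R[c]\oplus\psi'$, so that $\psi_t^\circ=V(t)^{\oplus c}\oplus\psi'^\circ$. Call $t\ge1$ *admissible* for $\psi'$ if one of the following holds:

- **(i)** $t\geq c$, and $(t-c+1)/2>|\operatorname{Re}\lambda'_j|$ for every coordinate $\lambda_j'$ of the infinitesimal character of $\psi'$;
- **(ii)** $\psi'$ has good parity and $t\ge k(\psi')$.

In both cases $t\ge k(\psi')$. Every large $t$ is admissible. Admissibility passes to summands of $\psi'$ and to twists by $\mathrm{sgn}$.

Let $T=1\times\dots\times1$ be the tempered spherical principal series of $\mathrm{GL}_c(\mathbb C)$.

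**Proposition 5.2.** *For admissible $t$,*

$$\mathcal R^d_{\mathrm{GL},t}(\mathbf 1\boxtimes\Pi(\varepsilon\psi'))\simeq\Pi(\psi_t),\qquad\mathcal R^d_{\mathrm{GL},t}(T\boxtimes\Pi(\varepsilon\psi'^\circ))\simeq\Pi(\psi_t^\circ),$$

*and both inductions vanish in the other degrees.*

This is contained in Vogan's description of the unitary dual [V4]. We deduce it from the basic case, which says that for $N=2c$ and $t\geq1$, $\mathcal R_{\mathrm{GL},t}(\mathbf 1)$ is the Speh representation $\Pi(V(t)\boxtimes R[c])$ [V4, Theorem 17.6].

*Proof.* Expand in standard modules and use Proposition 5.1(a). For any parameter $\xi$ and any $Y$, this gives, for large $t$,

$$\mathcal R_{\mathrm{GL},t}(Y\boxtimes\Pi(\varepsilon\xi))=\mathcal R_{\mathrm{GL},t}(Y)\times\Pi(\xi).$$

Both sides are recurrent, so this holds for all $t$. In the same way $\mathcal R_{\mathrm{GL},t}(T)=\Pi(V(t))^{\times c}$ for $t\ge1$. The two Euler characteristics are therefore as stated, and only the vanishing remains.

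For $T$, and for $\mathbf 1$ in case (i), we are in the weakly good range and (C2) applies. In case (ii), we use induction on the number of discrete blocks of $\psi'$, taken in decreasing order of their parameters $t$. It shows that $\Pi(\varepsilon\psi')$ is cohomologically induced, in a single degree, from unitary characters of groups $\mathrm{GL}_a(\mathbb C)$ and a unipotent $\Pi(\psi_u)$. By induction in stages, the modules to be studied are induced from data of the same kind. These data are weakly fair because $t\ge k(\psi')$. Now (C5) and Lemma 4.2 give the vanishing. ∎

## 6. Adding a discrete block of good parity

### 6.1. Statement

Suppose $\psi_t$ is a parameter of $G$. Then $\varepsilon\psi'$ is a parameter of the groups $G'_i$, and $A(\psi')=A(\varepsilon\psi')$. There is a surjection $\{\pm1\}\times A(\psi')\to A(\psi_t)$, in which $y\in\{\pm1\}$ acts as a scalar on the block $V(t)\boxtimes R[c]$. The element $s_{\psi_t}$ is the image of $(s_d,s_{\psi'})$, with $s_d=(-1)^{c-1}$.

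For every $t$ of the chosen parity, positive or not, define

$$\pi_t^\flat(y,x')=\sum_iS_i(y)\,\mathcal R_{i,t}\big(\mathbf 1\boxtimes\pi^A(\varepsilon\psi',G_i')(x')\big).$$

This is a recurrent family.

**Theorem 6.1.** *If $t$ is admissible for $\psi'$, then $\pi^A(\psi_t,G)(y,x')=\pi^\flat_t(y,x')$ for all $(y,x')$.*

In case (i) the inductions are in the good range. So (C2) gives the following, which is [MR1, Théorème 8.3].

**Corollary 6.2.** *Assume (i), and assume that the $\pi^A(\varepsilon\psi',G'_i)$ are unitary representations. Then $\pi^A(\psi_t,G)$ is the unitary representation*

$$\bigoplus_iS_i\boxtimes\mathcal R^d_{i,t}\big(\mathbf 1\boxtimes\pi^A(\varepsilon\psi',G'_i)\big).$$

We begin the proof of the theorem with a stability statement. Write $\pi^{st}_t(\psi')$ for the value $\pi_t^\flat(s_d,s_{\psi'})$ on the group $G^*$.

**Lemma 6.3.** *For large $t$, with $\phi^\pm$ as in Proposition 5.1(b),*

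$$\pi^\flat_t(s_dy,s_{\psi'}x')=\sum_{\varphi,\phi'^+,\phi'^-}b(\varphi)\,a_{\psi'^+}(\phi'^+)\,a_{\psi'^-}(\phi'^-)\,\Theta_G(\phi^+,\phi^-).\tag{6.1}$$

*In particular, for large $t$,*

$$\pi_t^{st}(\psi')=\sum_{\varphi,\phi'}b(\varphi)\,a_{\psi'}(\phi')\,[\varphi_t\oplus\phi'],\tag{6.2}$$

*and $\pi^{st}_t(\psi')$ is stable for every $t$.*

*Proof.* We have $e(\mathrm U(i,c-i))=(-1)^{i(c-i)-\lfloor c^2/4\rfloor}$. This is $1$ for $c$ odd and $(-1)^{i+c/2}$ for $c$ even. In both cases it equals $S_i(s_d)$.

By (3.3) we may therefore replace $S_i(s_d)\mathbf 1$ by $\sum b(\varphi)[\varphi]_i$ in the definition of $\pi_t^\flat$. Expand $\pi^A(\varepsilon\psi',G_i')$ by (3.5) and apply Proposition 5.1(b). This gives (6.1). Formula (6.2) is the case $y=x'=1$. Stability for all $t$ follows by §2.2. ∎

### 6.2. Twisted endoscopic transfer

**Proposition 6.4.** *If $t$ is admissible, then $\pi_t^{st}(\psi')=\pi^{st}(\psi_t)$.*

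*Proof.* Consider the two recurrent families of twisted characters

$$B_t=\text{the twisted transfer of }\pi_t^{st}(\psi'),\qquad U_t=\mathcal R_{\mathrm{GL},t}\big(\tilde{\mathbf 1}\boxtimes\tilde\Pi(\varepsilon\psi')\big).$$

We must show that $B_t=\tilde\Pi(\psi_t)$. By Proposition 5.2, for admissible $t$ we have

$$U_t=\alpha_t\,\tilde\Pi(\psi_t)\qquad\text{with }\alpha_t\neq0.$$

*Step 1: large $t$.* By (3.3),

$$\tilde{\mathbf 1}\boxtimes\tilde\Pi(\varepsilon\psi')=\sum_{\varphi,\phi'}b(\varphi)\,a_{\psi'}(\phi')\,\tilde Z_{\varphi,\phi'},\qquad\tilde Z_{\varphi,\phi'}=\tilde X(\varphi)\boxtimes\tilde X(\varepsilon\phi').$$

Let $Z=Z_{\varphi,\phi'}$ be $\tau$-stable. By Proposition 5.1(a), $\mathcal R^d_{\mathrm{GL},t}(Z)$ is the standard module $X(\varphi_t\oplus\phi')$. The induced operator is thus a nonzero scalar $\epsilon_t(Z)$ times the Whittaker operator.

The generic constituent $Z^{\rm gen}$ is an irreducible standard module. By (C2) and Proposition 5.1(a), so is its image under $\mathcal R^d_{\mathrm{GL},t}$. By exactness and (W1), that image is the generic constituent of $X(\varphi_t\oplus\phi')$. Comparing the two operators on this constituent, and using (W1) on both groups, we get

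$$\epsilon_t(Z)=\epsilon_t(Z^{\rm gen}).$$

By Corollary A.2, all the $Z$ with nonzero coefficient have the same $Z^{\rm gen}$. So $\epsilon_t(Z)$ has a single value $\epsilon_t$ on them. With (6.2) and (T2) this gives $U_t=\epsilon_tB_t$.

Hence $B_t$ is a multiple of $\tilde\Pi(\psi_t)$. The coefficient of $\tilde X(\phi_{\psi_t})$ is $1$ in both. Therefore $B_t=\tilde\Pi(\psi_t)$ for large $t$.

*Step 2: a tempered family with the same scalars.* Give $T$ the operator which acts on the spherical vector by the same scalar as the operator of $\tilde{\mathbf 1}$. Put

$$u_t=\mathcal R_{\mathrm{GL},t}\big(\tilde T\boxtimes\tilde\Pi(\varepsilon\psi'^\circ)\big).$$

This family is recurrent. For admissible $t$, Proposition 5.2 gives $u_t=\beta_t\tilde\Pi(\psi_t^\circ)$. We claim that $\beta_t=\alpha_t$.

Let $\mu'$ be the lowest $K$-type of $\Pi(\varepsilon\psi'^\circ)$. The type $\mathbf 1\boxtimes\mu'$ has multiplicity one in both $\mathbf 1\boxtimes\Pi(\varepsilon\psi')$ and $T\boxtimes\Pi(\varepsilon\psi'^\circ)$. By (3.1), the two operators act on it by the same scalar.

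On $\mathrm U(c)$, the character $\bigwedge^{\rm top}(\mathfrak u\cap\mathfrak p)$ is $\det^{N-c+1}$. So the weight to be considered in (C4) is

$$(t+1,\dots,t+1,\mu').$$

It is dominant, because $t\ge k(\psi')$. Thus $\Pi(\psi_t)$ and $\Pi(\psi_t^\circ)$ contain a common $K$-type $\mu$ with multiplicity one, and the two induced operators act on it by the same scalar. By (3.1) again, the two Whittaker operators also agree on $\mu$. This proves the claim.

*Step 3: the tempered family is recurrent.* We show that there is a recurrent family $(v_t)$ with $v_t=\tilde\Pi(\psi_t^\circ)$ for $t\ge\max(1,k(\psi'))$.

Compute $[\psi^\circ_t]$ by (3.2), placing $\lfloor c/2\rfloor$ copies of $V(t)$ in $\rho$. Then $t$ enters only through the discrete series $\Pi(V(t))$ of $\mathrm{GL}_2(\mathbb R)$ and, if $c$ is odd, through the representations $\pi((t/2,\lambda'),\sigma)$. Each of these is cohomologically induced from a torus in the weakly good range. By Lemma 4.1, each is part of a recurrent family. So is $[\psi_t^\circ]$, and by (T2) its twisted transfer is the required $(v_t)$.

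*Step 4: conclusion.* For strongly regular $g$ and $g'$, the sequence

$$U_t(g)\,v_t(g')-B_t(g)\,u_t(g')$$

is recurrent. For admissible $t$, Steps 2 and 3 show that it equals

$$\alpha_t\,\big(\tilde\Pi(\psi_t)-B_t\big)(g)\;v_t(g').$$

By Step 1 it vanishes for large $t$. By Lemma 2.1 it vanishes for all $t$. Given an admissible $t$, choose $g'$ with $v_t(g')\ne0$. We obtain $B_t=\tilde\Pi(\psi_t)$. ∎

### 6.3. Ordinary endoscopic transfer

*Proof of Theorem 6.1.* Let $x=(y,x')$ with $x'^2=1$. Its eigenspaces are

$$\psi_t^y=V(t)\boxtimes R[c]\oplus\psi'^y,\qquad\psi_t^{-y}=\psi'^{-y}.$$

The endoscopic group $H=H^y\times H^{-y}$ does not depend on $t$.

We apply §§6.1–6.2 to the group $H^y$ and the parameter $\psi'^y$. If $H^y$ is symplectic and $\det\psi_t^y=\mathrm{sgn}$, we apply them to $\psi'^y\otimes\mathrm{sgn}$ instead. Since $\varphi_t\otimes\mathrm{sgn}=\varphi_t$, formula (6.2) is then unchanged under the convention of §3.3.

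Formulas (6.1), (6.2) and (T1) give, for large $t$,

$$\pi^\flat_t(s_dy,s_{\psi'}x')=e(G)\operatorname{Trans}_H^G\big(\pi_t^{st}(\psi'^y)\boxtimes\pi^{st}(\psi'^{-y})\big).$$

Both sides are recurrent, so the equality holds for every $t$.

If $t$ is admissible for $\psi'$, it is admissible for $\psi'^y$. Proposition 6.4 then gives $\pi_t^{st}(\psi'^y)=\pi^{st}(\psi_t^y)$. By (3.4), the right side is $\pi^A(\psi_t,G)(s_{\psi_t}x)$. ∎

## 7. Arthur packets for parameters of good parity

### 7.1. Statement of the main theorem

Let $G$ be a symplectic group or a pure inner form of a special orthogonal group. Let

$$\psi=\bigoplus_{r=1}^RV(t_r)\boxtimes R[a_r]\ \oplus\ \psi_u,\qquad t_1\ge\dots\ge t_R\ge1,$$

be a parameter of good parity, with $\psi_u$ unipotent. Put $a_{<r}=\sum_{j<r}a_j$ and $c=\sum_ra_r$.

Let $I$ be the set of $\underline i=(i_1,\dots,i_R)$ with $0\le i_r\le a_r$. For $G=\mathrm{SO}(p,q)$ we also require $2\sum i_r\le p$ and $2\sum(a_r-i_r)\le q$. Iterating §5.1, each $\underline i\in I$ gives a $\tau$-stable parabolic subalgebra $\mathfrak q_{\underline i}$ with Levi subgroup

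$$L_{\underline i}=\prod_r\mathrm U(i_r,a_r-i_r)\times G'_{\underline i}.$$

Let $d_{\underline i}=\dim(\mathfrak u\cap\mathfrak k)$. The group $G'_{\underline i}$ is normalized by the sign $(-1)^c\kappa$.

On the $r$-th unitary factor, let $\xi_r=\det^{t_r/2-\varrho_r}$, where $2\varrho_r=\dim E-2a_{<r}-a_r\pm1$. The sign is $+$ for $\mathrm{Sp}$ and $-$ for $\mathrm{SO}$.

Let $z_r$ act by $-1$ on the $r$-th block and trivially elsewhere. This gives a surjection $\{\pm1\}^R\times A(\psi_u)\to A(\psi)$. Define a character of $\{\pm1\}^R$ by

$$S_{\underline i}(z_r)=\kappa^{a_r}(-1)^{i_r+a_ra_{<r}+a_r(a_r+1)/2}.$$

**Theorem 7.1** (Mœglin–Renard). *The virtual representation $\pi^A(\psi,G)$ is a unitary representation of $G\times A(\psi)$. Its pull-back to $G\times\{\pm1\}^R\times A(\psi_u)$ is*

$$\bigoplus_{\underline i\in I}S_{\underline i}\boxtimes\mathcal R^{d_{\underline i}}_{\mathfrak q_{\underline i}}\Big(\xi_1\boxtimes\dots\boxtimes\xi_R\boxtimes\pi^A(\psi_u\otimes\mathrm{sgn}^c,G'_{\underline i})\Big).$$

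*Proof.* Apply Theorem 6.1 to the first block, then to the second, and so on. Each $t_r$ is admissible in the sense of (ii) for the sum of the later blocks and $\psi_u$, and for its twist by $\mathrm{sgn}$. At the $r$-th step the normalizing sign is $(-1)^{a_{<r}}\kappa$, which gives the character $S_{\underline i}$.

Induction in stages now yields the formula, with the Euler characteristic $\mathcal R_{\mathfrak q_{\underline i}}$ in place of $\mathcal R^{d_{\underline i}}_{\mathfrak q_{\underline i}}$.

The inducing representations are unitary, and they are weakly unipotent by Lemma 4.2. After adding $\rho(\mathfrak u)$, the central part of their infinitesimal character is $(t_1/2,\dots,t_R/2,0)$. So they are weakly fair. By (C5), only the degree $d_{\underline i}$ contributes, and it gives a unitary representation. ∎

**Remark 7.2.** The direct sum has no cancellation, and the left side factors through $A(\psi)$. So the summand indexed by $\underline i$ vanishes whenever $S_{\underline i}$ is nontrivial on the kernel of the surjection onto $A(\psi)$. In [MR1] this is deduced from a lemma of Trapa.

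### 7.2. On the choices

Theorem 7.1 is [MR1, Théorème 9.3], with the following dictionary.

The functors of [MR1] incorporate the shift by $\varrho_r$ that we have placed in $\xi_r$. For symplectic groups, the twist of $\psi_u$ by $\mathrm{sgn}^c$ is their twist by $\epsilon_\psi$.

For orthogonal groups, they tensor instead by the $c$-th power of the character $\mathrm{sgn}_{G'}$ of the component group of $G'$. This comes to the same thing. The character $\mathrm{sgn}_{G'}$ restricts to $\mathrm{sgn}\circ\det$ on the linear factors of Levi subgroups, and it fixes limits of discrete series. So (3.2) and (3.5) give

$$\pi^A(\psi_u\otimes\mathrm{sgn},G')=\pi^A(\psi_u,G')\otimes\mathrm{sgn}_{G'}.$$

The characters $S_{\underline i}$ of [MR1, Théorème 9.3] are ours for $\kappa=(-1)^n$. When $p$ and $q$ are both odd, we take this to fix the base point. The choice $\kappa=1$ gives the variant stated without proof in [MR1, §9.2].

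## Appendix. Generic constituents

**Lemma A.1.** *Let $F=\mathbb R$ or $\mathbb C$. Two standard modules of $\mathrm{GL}_N(F)$ with a common irreducible constituent have the same generic constituent.*

*Proof.* The constituents of a standard module all occur in one principal series, and a principal series has only one generic constituent. So it suffices to treat two principal series

$$\chi_1\times\dots\times\chi_N\qquad\text{and}\qquad\chi'_1\times\dots\times\chi'_N$$

with a common constituent.

Two kinds of move preserve the generic constituent. One is a permutation of the factors. The other replaces $\chi_j\times\chi_k$ by a principal series of $\mathrm{GL}_2(F)$ with the same generic constituent. We connect the two principal series by such moves.

Let $F=\mathbb C$, and write $\chi_j=z^{a_j}\bar z^{b_j}$. The infinitesimal characters agree. After a permutation, $a'_j=a_j$, and $(b'_j)$ is a permutation of $(b_j)$ that preserves classes modulo $\mathbb Z$. Exchanging $b_j$ and $b_k$, when $b_j-b_k\in\mathbb Z$, is a move [JL, Theorem 6.2]. These exchanges suffice.

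Let $F=\mathbb R$. After a permutation, $\chi'_j$ equals $\chi_j$ or $\chi_j\,\mathrm{sgn}$ for each $j$. Call the image of a character modulo the algebraic characters $x\mapsto x^m$ its *class*.

Casselman's Jacquet functor is exact and kills no nonzero module. The normalized weights of the Jacquet module of $\chi_1\times\dots\times\chi_N$ are permutations of $(\chi_j)$ multiplied by algebraic characters. This follows from [HS, Theorem 3.6] and the character formula for principal series. A common constituent therefore forces $(\chi_j)$ and $(\chi_j')$ to have the same multiset of classes.

Multiplication by $\mathrm{sgn}$ is an involution without fixed points on classes. Hence the indices with $\chi_j'\neq\chi_j$ can be grouped in pairs $\{j,k\}$ such that $\chi_j\chi_k^{-1}=x^m\,\mathrm{sgn}$ for some integer $m$.

Multiplying both characters of such a pair by $\mathrm{sgn}$ is a move. For $m=0$ it is a permutation. For $m\neq0$, the two principal series of $\mathrm{GL}_2(\mathbb R)$ contain the same discrete series [JL, Theorem 5.11]. ∎

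**Corollary A.2.** *Expand the twisted character of a $\tau$-stable irreducible representation of $\mathrm{GL}_N(F)$ in the basis $\tilde X(\phi)$. All the $X(\phi)$ that occur have the same generic constituent.*

*Proof.* The expansion is obtained by inverting the triangular system that decomposes twisted standard modules into irreducibles. So each $X(\phi)$ that occurs is joined to the standard module of the given representation by a chain in which consecutive terms share a constituent. Apply Lemma A.1. ∎
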